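\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\Nb}{N_{\rm BEC}}
\newcommand{\Ng}{N_{\rm gas}}
\newcommand{\Nt}{N_{\rm tot}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}

\begin{document}

\title{Threshold and depletion of a Bose-Einstein condensate in flux equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study pumped and damped quasiparticles with a parabolic spectrum in three dimensions. We use the isotropic four-wave kinetic equation with a constant interaction amplitude and omit no scattering process. We prove that stationary states exist and derive bounds that hold for each of them. At weak pumping there is no condensate. At any pumping, kinetic instability limits the population of every finite band of excited frequencies to a level that does not depend on the pump. Consequently, above an explicit value of the influx, every stationary state contains a Bose-Einstein condensate. For ultra-strong pumping the condensate receives asymptotically the whole influx, and the number of non-condensed quasiparticles grows as the logarithm of the influx. We prove this law with upper and lower bounds. For spectra that decrease monotonically above the pumping region we also find its exact coefficient and the limiting distribution over wave vectors. These results extend the nonlinear theory of kinetic instability to the regime in which the bottom quasiparticles outnumber the parametric ones, and they change its predictions there.
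\end{abstract}

\maketitle

\section{Introduction}

Bose-Einstein condensates (BECs) of magnons \cite{Demokritov}, polaritons \cite{Kasprzak} and photons \cite{Klaers} survive only while a pump compensates for their decay. The state of such a system is fixed by the fluxes of particles and energy passing through it. A theory has to say which influx produces a condensate, and how the quasiparticles are then divided between the condensate and the gas.

L'vov \textit{et al.}\ \cite{Lvov} addressed these questions for the dispersion law
\begin{equation}\label{disp}
\omega_k=\omega_0[1+(ak)^2]\,.
\end{equation}
They assumed local thermodynamic equilibrium for weak pumping and a Kolmogorov-Zakharov (KZ) cascade for strong pumping. Their central result concerns ultra-strong pumping. It is a nonlinear theory of the kinetic instability \cite{Lavrinenko,Kreil}, the process that converts two pumped (``parametric'') quasiparticles into a ``bottom'' and a ``top'' one. In this theory the number of parametric quasiparticles freezes, the bottom and top populations grow with the pump, and the bottom quasiparticles form a packet of fixed, finite width. Recent magnon experiments are discussed in the same terms \cite{Enh}. The theory leaves out the collisions among bottom quasiparticles and the cascade from the top ones. As its authors point out, both must be included once the bottom population exceeds the parametric one.

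For the complete collision integral, condensation is well understood in \emph{closed} systems. It was found numerically \cite{Semikoz} and then proved for the quantum and classical equations \cite{Lu,EV}, with recent extensions to other interaction kernels \cite{ST,CaiLu,LuoLiu,LuoLiu2}. For \emph{pumped} systems, the KZ spectra and their stability have been studied without a condensate \cite{Zhu23,CDG,Wang}. Closest to our problem is the work of Costa, Krstulovic and Nazarenko \cite{Costa}. They showed that a weakly damped seed condensate destabilizes the inverse cascade, and they obtained numerically a new stationary state with a strong condensate. Ikeda and Ueda \cite{Ikeda} calculated the condensate fraction of a pumped gas that relaxes through a heat bath rather than through collisions. We know of no proof that pumping forces a stationary condensate in the four-wave equation, and of no law for its depletion.

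This paper supplies both. Let $P$ be the influx of quasiparticles, $\Omega_{\rm f}$ their mean injected frequency counted from $\omega_0$, $\gamma_0$ the damping frequency at $k=0$, and $W$ the interaction amplitude. The natural unit of the quasiparticle number and the dimensionless pumping are
\begin{equation}\label{units}
N_*=\frac{4}{|W|}\sqrt{\frac{\gamma_0\Omega_{\rm f}}{\pi}}\,,\qquad p=\frac{P}{\gamma_0N_*}\,.
\end{equation}
Take, for illustration, a narrow source and $k$-independent damping. Then no stationary state has a condensate for $p<0.47$, and every stationary state has one for $p>9.4$. For $p\to\infty$ the number of non-condensed quasiparticles obeys
\begin{equation}\label{intro}
\frac14-o(1)\le\frac{\Ng}{N_*\ln p}\le\frac1{2\sqrt{\pi-4\ln2}}+o(1)\,,
\end{equation}
whereas the total number is $pN_*$. The upper constant, about $0.82$, is the exact limit if the spectrum decreases monotonically above the pumping region.

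The paper is organized as follows. In \Sec{s:bg} we state the model, reduce it to a balance of fluxes and construct stationary states. Weak pumping is treated in \Sec{s:weak}. In \Sec{s:strong} we derive the limit that kinetic instability imposes on the gas and deduce condensation, also for time-dependent regimes. Section~\ref{s:ultra} establishes \Eq{intro} and its extension to frequency-dependent damping. In \Sec{s:disc} we compare the results with the earlier theory and describe their limitations.

\section{Kinetic equation with pumping and damping: Analytical background}\label{s:bg}

\subsection{The model}

We start from the classical kinetic equation \cite{ZLF} in three dimensions, normalized as in Ref.~\cite{Lvov}:
\begin{subequations}\label{KE}
\begin{align}
\frac{\partial n_{\bm k}}{\partial t}={}&{\rm St}_{\bm k}-\gamma_kn_{\bm k}+F_k\,,\\
{\rm St}_{\bm k}={}&\frac{\pi|W|^2}{4}\int d\bm k_1d\bm k_2d\bm k_3\,
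\delta(\bm k+\bm k_1-\bm k_2-\bm k_3)\,\delta(\omega_k+\omega_1-\omega_2-\omega_3)\nonumber\\
&\times[n_2n_3(n_{\bm k}+n_1)-n_{\bm k}n_1(n_2+n_3)]\,.
\end{align}
\end{subequations}
We make three assumptions.

(i) The distribution is isotropic and $W$ is constant.

(ii) The damping $\gamma_k$ is continuous and nondecreasing, with $\gamma_0>0$. This covers both choices made in Ref.~\cite{Lvov}, $\gamma_k={\rm const}$ and $\gamma_k\propto\omega_k$.

(iii) The source $F_k\ge0$ has finite $P=\int F_k\,d\bm k$ and $P\Omega_{\rm f}=\int(\omega_k-\omega_0)F_k\,d\bm k$. Its support contains a frequency interval, however short. Any nonzero line width or thermal background ensures this.

Our bounds on stationary states use only the resulting influx $F_k$. They therefore also apply when the influx adjusts itself to $n_{\bm k}$, as it does under parametric pumping.

From now on we measure time in $1/\gamma_0$ and quasiparticle numbers in $N_*$, and we use the variable $x=(\omega_k-\omega_0)/\Omega_{\rm f}$. Let $dG(x)$ be the number of quasiparticles and $dS(x)$ their influx in the interval $dx$. Then
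\begin{equation}\label{norm}
\gamma(x)\ge\gamma(0)=1\,,\qquad \int dS=\int x\,dS=p\,.
\end{equation}
The distribution $G$ is a finite nonnegative measure on $x\ge0$, so it may contain $\delta$-peaks. We write $G(I)$ for the population of a set $I$. In particular, $\Nb=G(\{0\})$, $\Ng=G((0,\infty))$ and $\Nt=\Nb+\Ng$. For the gas we also use
\begin{equation}
d\nu(x)=dG(x)/\sqrt x\,,\qquad x>0\,.
\end{equation}
The density $n(x)$ of $\nu$, when it exists, is proportional to the occupation number $n_{\bm k}$.

\subsection{Isotropic form of the collision integral}

Multiply Eqs.~(\ref{KE}) by a test function $\varphi(x)$ and integrate over $\bm k$. For resonant frequencies, the average of the momentum $\delta$-function over the four directions is $\min_jk_j/(8\pi k_1k_2k_3k_4)$ \cite{Dyachenko,EV}. Integration over the fourth wave vector leaves the prefactor $\pi|W|^2/16$, which is absorbed by the units (\ref{units}). The result is
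\begin{subequations}
\begin{align}
\frac d{dt}\int\varphi\,dG&=Q[\varphi]-\int\gamma\varphi\,dG+\int\varphi\,dS\,,\label{weak}\\
Q[\varphi]&=\iiint\limits_{x_4>0}\frac{\min_j\sqrt{x_j}}{\sqrt{x_1x_2x_3}}\,
(\varphi_4+\varphi_3-\varphi_1-\varphi_2)\,dG_1dG_2dG_3\,,\label{Q}
\end{align}
\end{subequations}
where $x_4=x_1+x_2-x_3$ and $\varphi_j=\varphi(x_j)$.

We symmetrize this expression as Lu \cite{Lu} and Escobedo and Vel\'azquez \cite{EV} do. Denote by $x\le y\le z$ the ordered values of $x_1,x_2,x_3$, and put $h=z-y$ and $w=x-h$. Adding the three possible choices of $x_3$ gives
\begin{subequations}\label{H}
\begin{align}
Q[\varphi]&=\frac13\iiint\frac{H_1+H_2}{\sqrt{yz}}\,dG_1dG_2dG_3\,,\\
H_1&=\varphi(z+y-x)+\varphi(z-y+x)-2\varphi(z)\,,\\
H_2&=\sqrt{w/x}\,[\varphi(z)+\varphi(w)-\varphi(x)-\varphi(y)]\,.
\end{align}
\end{subequations}
Here $H_2=0$ for $w\le0$, and the integrand is zero for $y=0$. These formulas remain meaningful at $x=0$, where they describe collisions with the condensate. Equations (\ref{weak}) and (\ref{H}) are the standard weak formulation with an interacting condensate \cite{EV}, with the source and damping added.

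\subsection{Balance of fluxes}

Let $u_+=\max(u,0)$. A smooth decaying test function can be written as $\varphi(x)=\int_0^\infty\varphi''(s)(s-x)_+ds$. It is therefore enough to consider $\varphi_s(x)=(s-x)_+$, for which
\begin{equation}\label{Hs}
H_1=(y-x-|z-s|)_+\,,\qquad H_2=\sqrt{w/x}\;[\min(s-w,\,h,\,z-s)]_+\,.
\end{equation}
Thus $K(s)\equiv Q[\varphi_s]\ge0$. This is the known positivity of $Q$ on convex functions \cite{Lu,EV}.

We also need the upper bound
\begin{equation}\label{Hup}
H_1+H_2\le\min(y,s)\min(z,s)/s\,.
\end{equation}
For $z\le s$ we have $H_2=0$ and $H_1\le(y+z-s)_+\le yz/s$, because $(s-y)(s-z)\ge0$. For $z>s$ we have $H_1=(s-x-h)_+\le y-x$ and $H_2\le x$, so the sum is at most $y$. It is also at most $s$: if $H_1>0$ use $H_2\le h$, and otherwise use $H_2\le s$. This proves \Eq{Hup}.

It follows that the integrand of $K(s)$ is at most $1$ and is continuous, including the points with $x=0$ or $y=0$. It vanishes for $s\ge2z$. By dominated convergence, $K(s)\to0$ as $s\to\infty$.

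A stationary state is a distribution $G$ such that
\begin{equation}\label{stat}
K(s)=\int(s-x)_+\,(\gamma\,dG-dS)\qquad\text{for all }s>0\,.
\end{equation}
The function $K$ is the flux potential of Ref.~\cite{Dyachenko}: $K'$ is the particle flux toward the bottom and $K-sK'$ is the energy flux away from it. Dividing \Eq{stat} by $s$ and letting $s\to\infty$ gives $\int\gamma\,dG=p$. Since $(s-x)_+=s-\min(x,s)$, we then obtain
\begin{equation}\label{stat2}
K(s)=\int\min(x,s)\,(dS-\gamma\,dG)\le p\,.
\end{equation}
Letting $s\to\infty$ once more gives the energy balance. Altogether,
\begin{equation}\label{bal}
\int\gamma\,dG=\int\gamma x\,dG=p\,,\qquad \Nt\le p\,.
\end{equation}

\subsection{Existence of stationary states}

Equation (\ref{stat}) has a solution for every prescribed source. To see this, restrict the frequencies to the grid $\Delta,2\Delta,\dots,L$. Round the injected frequencies up to the grid, discard the influx above $L$, and omit from \Eq{Q} the quartets with $x_4>L$. This yields a finite system of differential equations whose collision terms conserve number and energy.

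The loss from each site is proportional to its population, and $d\Nt/dt\le p-\Nt$. Hence the compact convex set of nonnegative populations with $\Nt\le p$ is invariant. By Brouwer's theorem it contains a stationary point. This point satisfies $\int x\,dG\le p(1+\Delta)$, so a subsequence of these distributions converges weakly as $\Delta\to0$ and $L\to\infty$.

Consider an omitted quartet with, say, $x_1\ge x_2$. Then $x_1>L/2$, and $\varphi_s(x_1)=\varphi_s(x_4)=0$ for $L>2s$. Put $m=\max(x_2,x_3)$. The kernel in \Eq{Q} is at most $(x_1m)^{-1/2}$, and $|\varphi_s(x_3)-\varphi_s(x_2)|\le\sqrt{sm}$. The omitted quartets therefore contribute at most $p^3\sqrt{2s/L}\to0$. Because the integrand of $K(s)$ is bounded and continuous, the limiting distribution solves \Eq{stat}.

\section{Weak pumping: Absence of the condensate}\label{s:weak}

Take $\varphi(x)=(x+\epsilon)^{-1/2}$ with $\epsilon>0$. This function decreases, $\sqrt x\,\varphi(x)$ increases, and
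\[
\varphi(u)-\varphi(v)\le(v-u)\,\varphi(u)\varphi(v)^2\qquad\text{for }u\le v\,.
\]
Applying these three facts to Eqs.~(\ref{H}), we find
\begin{align*}
H_1&\le\varphi(z-y+x)-\varphi(z)\le y\,\varphi(x)\varphi(z)^2\le\sqrt{yz}\,\varphi(x)\varphi(y)\varphi(z)\,,\\
H_2&\le\sqrt{w/x}\,[\varphi(w)-\varphi(x)]\le x\,\varphi(x)^3\le\sqrt{yz}\,\varphi(x)\varphi(y)\varphi(z)\,.
\end{align*}
With $A_\epsilon=\int\varphi\,dG$, this means $Q[\varphi]\le\frac23A_\epsilon^3$. In a stationary state, \Eq{weak} and $\gamma\ge1$ then give
\begin{equation}\label{A}
A_\epsilon-\tfrac23A_\epsilon^3\le\sigma\equiv\int x^{-1/2}dS\,.
\end{equation}

The left-hand side equals $\sqrt2/3$ at $A_\epsilon=1/\sqrt2$, so this value of $A_\epsilon$ is forbidden if $\sigma<\sqrt2/3$. But $A_\epsilon$ is continuous in $\epsilon$ and tends to zero as $\epsilon\to\infty$. It must therefore stay below $1/\sqrt2$ for all $\epsilon$. Since $\Nb\le\sqrt\epsilon\,A_\epsilon$, the limit $\epsilon\to0$ shows that in every stationary state
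\begin{equation}\label{noBEC}
\Nb=0\qquad\text{if}\qquad\sigma<\sqrt2/3\approx0.471\,.
\end{equation}
For a narrow source centered at $x=1$, $\sigma\approx p$.

\section{Strong pumping: Kinetic instability and BEC}\label{s:strong}

\subsection{Absence of a gap in the distribution}

An instability needs a seed. We therefore first show that in every stationary state
\begin{equation}\label{Phi}
\Phi(s)\equiv\int(s-x)_+\,dG>0\qquad\text{for all }s>0\,.
\end{equation}
Suppose instead that the lowest point $x_-$ of the support of $G$ is positive. Take any smooth $\varphi\ge0$ that has compact support and vanishes on the support of $G$. In the stationary \Eq{weak} only the source term and the term with $\varphi_4$ survive. Both are nonnegative, so both vanish.

The vanishing of the source term shows that the support of $G$ contains that of $S$. By assumption (iii), it then contains points $x_2,x_3$ with $0<x_3-x_2<x_-$. Together with $x_1=x_-$ they give $0<x_4<x_-$. For $\varphi$ concentrated near this $x_4$, the term with $\varphi_4$ is strictly positive. This contradiction proves \Eq{Phi}.

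Some condition on the source is necessary. A strictly monochromatic source admits, for any $p$, the unseeded state in which all quasiparticles stay at $x=1$.

\subsection{Limitation of the gas by the kinetic instability}

All contributions to $K(s)$ are nonnegative, so we obtain a lower bound by keeping only the triples with $x<s\le y\le z$. They describe the amplification of the quasiparticles below $s$ by pairs above $s$. For these triples \Eq{Hs} gives
\begin{equation}\label{key}
H_1+H_2=(s-x-h)_++h\sqrt{(1-h/x)_+}\ \ge\ (s-x)\,(1-2h/s)_+\,,
\end{equation}
where the square-root term is absent for $x=0$.

To check the inequality, let $c=1-2h/s>0$; for $c\le0$ there is nothing to prove. If $x\le s/2$, then $h\le2h(s-x)/s$, and the first term alone is at least $c(s-x)$. If $x>s/2$, the square root is at least $c$. The sum is then at least $c[(s-x-h)_++h]\ge c(s-x)$.

The right-hand side of \Eq{key} factorizes. Any one of the three integration variables may be the one below $s$, which cancels the factor $1/3$ in Eqs.~(\ref{H}). Thus, for an arbitrary distribution,
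\begin{equation}\label{Gam}
K(s)\ge\Gamma(s)\Phi(s)\,,\qquad
\Gamma(s)\equiv\iint\limits_{y,z\ge s}\Big(1-\frac{2|y-z|}s\Big)_+d\nu(y)\,d\nu(z)\,.
\end{equation}
In double integrals such as this one, $y$ and $z$ are not ordered. The quantity $\Gamma(s)$ is a lower bound on the increment of the kinetic instability that remains valid at the fully nonlinear stage. A related estimate, in which the squared population of one shell drives the growth of a lower-energy moment, was used by Luo and Liu for the closed quantum gas \cite{LuoLiu}.

In a stationary state \Eq{stat} gives $K(s)\le\gamma(s)\Phi(s)$. By \Eq{Phi} we may cancel $\Phi$:
\begin{equation}\label{ceil}
\Gamma(s)\le\gamma(s)\qquad\text{for all }s>0\,.
\end{equation}
The pumping has dropped out of this condition.

To turn \Eq{ceil} into a bound on populations, let $I=[s,5s]$ and $m(u)=\nu(I\cap(u,u+s/2])$. Then
\[
\int m\,du=\frac s2\,\nu(I)\,,\qquad\int m^2du\le\frac s2\,\Gamma(s)\,,
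\]
and $m$ vanishes outside an interval of length $9s/2$. The Cauchy-Schwarz inequality yields
\begin{equation}\label{band}
\nu([s,5s])\le3\sqrt{\Gamma(s)}\,.
\end{equation}
Now cover $(0,r]$ by the bands $[5^{-j-1}r,5^{-j}r]$, $j\ge0$. In each of them $dG\le\sqrt{5^{-j}r}\,d\nu$. Summing the geometric series, we obtain
\begin{equation}\label{cap}
G((0,r])\le C_0\sqrt{r\gamma(r)}\,,\qquad C_0=\frac3{1-5^{-1/2}}\approx5.427\,.
\end{equation}
The excited states below any given frequency thus have a finite capacity, whatever the strength and shape of the source.

\subsection{Number of condensed quasiparticles}

Equation (\ref{cap}) plays the role that the saturation of the thermal cloud plays in Einstein's argument. It remains to show that most of the influx is dissipated at moderate frequencies. From $K(r)\ge0$ and Eqs.~(\ref{stat}) and (\ref{norm}),
\begin{equation}\label{low}
\int\gamma\,(1-x/r)_+\,dG\ge\int(1-x/r)\,dS=p\,(1-1/r)\,.
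\end{equation}
The condensate contributes $\Nb$ to the left-hand side. The gas contributes at most $\gamma(r)\,r^{-1}\int_0^rG((0,u])\,du$. With \Eq{cap}, this gives for every $r>1$
\begin{equation}\label{BEC}
\Nb\ge p\Big(1-\frac1r\Big)-\frac23C_0\,\gamma(r)^{3/2}\sqrt r\,.
\end{equation}
Choosing $r=3$ and using $\sqrt3\,C_0<9.4$, we arrive at
\begin{equation}\label{thr}
\Nb\ge\frac23\big[\,p-9.4\,\gamma(3)^{3/2}\big]\,.
\end{equation}
Every stationary state with $p>9.4\,\gamma(3)^{3/2}$ therefore contains a condensate. Taking first $p\to\infty$ and then $r\to\infty$ in \Eq{BEC}, and recalling that $\Nb\le p$, we also find
\begin{equation}\label{all}
\Nb/p\to1\qquad\text{as }p\to\infty\,.
\end{equation}

\subsection{Time-dependent regimes}

The conclusion does not depend on the stability of the stationary states. Consider any weak solution of \Eq{weak} with a constant source. Assume that initially $G([0,x])\ge\eta x^{3/2}$ for $x\le r$ and some $\eta>0$, as is true for any thermal state. Then $\Phi(s,0)\ge\frac25\eta s^{5/2}$ for $s\le r$. At all times $\Phi(s,t)\le sM$, where $M=\max[\Nt(0),p]$.

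Equations (\ref{weak}) and (\ref{Gam}) give $\partial_t\ln\Phi\ge\Gamma(s)-\gamma(s)$. Denoting the average over the time interval $[0,t]$ by angular brackets, we obtain
\begin{equation}
\langle\Gamma(s)\rangle\le\gamma(s)+\frac1t\ln\frac{5M}{2\eta s^{3/2}}\,.
\end{equation}
Equation (\ref{band}) holds at each instant, so $\langle\nu([s,5s])\rangle\le3\langle\Gamma(s)\rangle^{1/2}$. The logarithm grows only linearly with the band number $j$, and the sum over bands still converges. Hence \Eq{cap} holds on average with an error $O(t^{-1/2})$, uniformly for upper limits not exceeding $r$. The time derivative changes the averaged \Eq{low} by at most $M/t$. Therefore Eqs.~(\ref{BEC}) and (\ref{thr}) hold for $\langle\Nb\rangle$ up to $O(t^{-1/2})$. In particular, for $p>9.4\,\gamma(3)^{3/2}$ a condensate appears in finite time while the pump is on.

\section{Ultra-strong pumping: Logarithmic depletion of the condensate}\label{s:ultra}

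We return to stationary states and ask how many quasiparticles remain in the gas. The limit $p\to\infty$ is taken at a fixed function $\gamma(x)$, for sources that satisfy $\int x^2dS\le bp$ with a fixed $b$.

\subsection{Separation of the condensate}

We describe the gas by the concave function
\begin{equation}\label{R}
R(s)=\int\min(y,s)\,d\nu(y)\,,\qquad\text{for which}\qquad
\Ng=\frac14\int_0^\infty\frac{R(s)}{s^{3/2}}\,ds\,.
\end{equation}
The second relation follows from $\int_0^\infty\min(y,s)s^{-3/2}ds=4\sqrt y$.

Triples with two or three members in the condensate do not contribute to $K$. Separating those with exactly one, we have
\begin{subequations}\label{split}
\begin{gather}
K(s)=\Nb\,B_s(\nu,\nu)+K_{\rm gas}(s)\,,\\
B_s(\mu,\mu')=\iint\Lambda_s(y,z)\,d\mu(y)\,d\mu'(z)\,,\qquad
\Lambda_s(y,z)=[\,y+z+s-2\max(y,z,s)]_+\,.
\end{gather}
\end{subequations}
Here $\Lambda_s$ is $H_1$ of \Eq{Hs} at $x=0$, and $K_{\rm gas}$ is $K$ evaluated for the gas alone. Equation (\ref{Hup}) implies
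\begin{equation}\label{BR}
B_s(\nu,\nu)\le R(s)^2/s\,,\qquad0\le K_{\rm gas}(s)\le\Ng R(s)^2/s\,.
\end{equation}
For the last inequality we bound the term with the two largest variables by the sum over all three pairs.

The form $B_s$ corresponds to the three-wave equation for a gas in contact with a condensate \cite{KV,ZKN}. That equation has a known KZ solution $n_{\bm k}\propto k^{-3}$ \cite{ZKN}. We normalize it as $d\nu^0=n^0dx$ with $n^0=\frac12x^{-3/2}$, so that $R^0(s)=2\sqrt s$. By scaling, $B_s(\nu^0,\nu^0)$ does not depend on $s$. Substituting $y=qz$ and integrating over $z$ gives its value,
\begin{equation}\label{kappa}
\kappa=\frac12\int_0^1\frac{(1+q)\ln(1+q)+(1-q)\ln(1-q)}{q^{3/2}}\,dq=\pi-4\ln2\approx0.369\,.
\end{equation}

\subsection{The Kolmogorov-Zakharov spectrum as an upper barrier}

The existence of a power-law solution does not show that the system adopts it. We now prove that it bounds all other distributions: whenever $\Ng$ is finite,
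\begin{equation}\label{barrier}
\kappa\,\sup_s\frac{R(s)^2}{4s}\le\sup_sB_s(\nu,\nu)\,.
\end{equation}

The ratio $R(s)/\sqrt s=\int_{y>0}\min(\sqrt{y/s},\sqrt{s/y})\,dG$ is continuous and vanishes as $s\to0$ and $s\to\infty$. It therefore attains its maximum. Both sides of \Eq{barrier} are quadratic in $\nu$, and neither changes when the frequencies are rescaled at fixed populations. We may thus assume that $R(s)\le2\sqrt s$, with equality at $s=1$. We have to show that $B_1(\nu,\nu)\ge\kappa$.

At the point of contact the one-sided derivatives of $R$ satisfy $\nu([1,\infty))\ge1\ge\nu((1,\infty))$. Dividing a possible $\delta$-peak at $x=1$ between the two parts, we can write $\nu=\nu_-+\nu_+$. Here $\nu_-$ lives on $(0,1]$, while $\nu_+$ lives on $[1,\infty)$ and has total weight one. We split $\nu^0$ in the same way; its upper part also has weight one. Now
\begin{align*}
R(1)-R(u)&=1-u+\int(y-u)_+\,d\nu_-&&\text{for }u\le1\,,\\
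R(u)-R(1)&=u-1-\int(u-z)_+\,d\nu_+&&\text{for }u\ge1\,.
\end{align*}
The same identities hold for $\nu^0$. Since $R\le R^0$ and $R(1)=R^0(1)$, we get for all $u\ge0$
\begin{subequations}
\begin{align}
\int(y-u)_+\,d\nu_-&\ge\int(y-u)_+\,d\nu^0_-\,,\label{cm}\\
\int(u-z)_+\,d\nu_+&\ge\int(u-z)_+\,d\nu^0_+\,.\label{cp}
\end{align}
\end{subequations}

For $y\le1$ and any $z$, the kernel is $\Lambda_1=(y-|z-1|)_+$. By \Eq{cm}, replacing $\nu_-$ by $\nu_-^0$ in either argument cannot increase $B_1$:
\[
B_1(\nu_-,\nu_-)\ge B_1(\nu_-^0,\nu_-^0)\,,\qquad B_1(\nu_-,\nu_+)\ge B_1(\nu_-^0,\nu_+)\,.
\]
For $z\ge1$ and any $y$, the kernel is $\Lambda_1=(1-|y-z|)_+$. This is the autocorrelation of a rectangular window, so it is positive definite. Applied to $\nu_+-\nu_+^0$, this property gives
\[
B_1(\nu_+,\nu_+)\ge2B_1(\nu_+^0,\nu_+)-B_1(\nu_+^0,\nu_+^0)\,.
\]
Combining the three inequalities, we find
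\begin{equation}\label{sum}
B_1(\nu,\nu)\ge B_1(\nu_-^0,\nu_-^0)-B_1(\nu_+^0,\nu_+^0)+2\int V\,d\nu_+\,,\qquad
V(z)=\int_{-1}^1(1-|v|)\,n^0(z+v)\,dv\,.
\end{equation}
On $z\ge1$ the function $V$ is continuous, convex and tends to zero. It is therefore a superposition of the functions $(u-z)_+$ with nonnegative weights. By \Eq{cp}, replacing $\nu_+$ by $\nu_+^0$ cannot increase the right-hand side of \Eq{sum}. After this replacement it equals $B_1(\nu^0,\nu^0)=\kappa$, which proves \Eq{barrier}.

In a stationary state, Eqs.~(\ref{stat2}) and (\ref{split}) give $\Nb B_s(\nu,\nu)\le p$. Whenever a condensate is present, we conclude that
\begin{equation}\label{Rup}
R(s)\le2\theta\sqrt s\quad\text{for all }s\,,\qquad\theta=\sqrt{\frac p{\kappa\Nb}}\,.
\end{equation}
By \Eq{all}, $\theta\to\kappa^{-1/2}$. The energy flux and the condensate that mediates it grow in the same proportion, so the bound on the gas spectrum saturates.

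\subsection{Number of gaseous quasiparticles}

Define the dissipation frequency $X$ by
\begin{equation}\label{X}
X\gamma(X)=p\,.
\end{equation}
It tends to infinity with $p$. For constant damping $X=p$, and for $\gamma_k\propto\omega_k$ it grows as $\sqrt p$. We take $X>1$ and divide the gas into three parts.

The part below $x=1$ is bounded by \Eq{cap}. The part above $X$ is at most $p/[X\gamma(X)]=1$ by the energy balance (\ref{bal}). For $1<y\le X$ we use the identity
\[
4\sqrt y=\int_1^X\frac{\min(y,s)}{s^{3/2}}\,ds+2+\frac{2y}{\sqrt X}\,.
\]
Integrating it with $d\nu$ and applying \Eq{Rup} gives
\[
4\,G((1,X])\le\int_1^X\frac{R(s)}{s^{3/2}}\,ds+2R(1)+\frac{2R(X)}{\sqrt X}\le2\theta\ln X+8\theta\,.
\]
Adding the three parts, we obtain the upper bound
\begin{equation}\label{up}
\Ng\le\frac\theta2\ln X+2\theta+1+C_0\sqrt{\gamma(1)}\,.
\end{equation}

Let $\delta=1-\Nb/p$. By \Eq{bal}, this is the fraction of the influx that is dissipated in the gas. The gas dissipates at most $\gamma(X)\Ng$ below $X$ and at most $p/X$ above it. Therefore
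\begin{equation}\label{delta}
\delta\le\frac{\Ng+1}X=O\Big(\frac{\ln X}X\Big)\,.
\end{equation}

For the lower bound we return to \Eq{stat2}. In the source term we use $\min(x,s)\ge x-x^2/(4s)$. The condensate does not contribute to the damping term, which is therefore at most $sp\delta$. On the other hand, Eqs.~(\ref{split}), (\ref{BR}) and (\ref{bal}) give $K\le\Nt R^2/s\le pR^2/s$. Thus
\begin{equation}\label{Rlow}
\frac{R(s)^2}s\ge\frac{K(s)}p\ge1-\frac b{4s}-s\delta\,.
\end{equation}
Since $0\le K/p\le1$, we also have $R/\sqrt s\ge K/p$. Inserting this into \Eq{R} and integrating over $b<s<1/\delta$, we find
\begin{equation}\label{down}
\Ng\ge\frac14\ln\frac1{b\delta}-\frac5{16}\ge\frac14\ln\frac X{b(\Ng+1)}-\frac5{16}\,.
\end{equation}
If $b\delta\ge1$, these inequalities are trivially true.

Equations (\ref{up}), (\ref{delta}) and (\ref{down}) give the main result of this paper. For every stationary state, as $p\to\infty$,
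\begin{equation}\label{main}
\boxed{\ \frac14\ln\frac X{\ln X}-O(1)\le\Ng\le\frac{\ln X}{2\sqrt\kappa}+O(1)\,,\qquad
\Nb=p\Big[1-O\Big(\frac{\ln X}X\Big)\Big]\,.\ }
\end{equation}
The error terms depend only on $b$ and on the function $\gamma$. For constant damping this is \Eq{intro}.

We also learn how the gas is distributed. In the inertial range $1\ll s\ll X/\ln X$, Eqs.~(\ref{Rup}) and (\ref{Rlow}) confine $R(s)/\sqrt s$ between $1-o(1)$ and $2/\sqrt\kappa+o(1)$. In this integrated sense $n_{\bm k}$ follows the law $k^{-3}$, with an amplitude that lies between two pump-independent values. Stronger pumping only lengthens the inertial range, which explains the logarithm.

\subsection{Exact coefficient for monotonic spectra}\label{ss:mono}

In this subsection only, we assume in addition that $\nu$ has a nonincreasing density $n(x)$ above some frequency that does not depend on $p$. We show that the upper bound in \Eq{main} then gives the exact leading term.

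Choose any frequencies $s_p\to\infty$ with $s_p\ln X/X\to0$, and consider the rescaled spectra $s_p^{3/2}n(s_px)$. For them $B_s\to1$ at each fixed $s$. Indeed, $K/p\to1$ by Eqs.~(\ref{stat2}) and (\ref{Rlow}), while $K_{\rm gas}\le4\theta^2\Ng=o(p)$ and $\Nb/p\to1$.

Monotonicity and \Eq{Rup} give $n(x)\le8R(x)/(3x^2)=O(x^{-3/2})$. By Helly's selection theorem, a subsequence of the rescaled spectra converges almost everywhere. We may pass to the limit in $R$ and $B_s$, because by Eqs.~(\ref{Hup}) and (\ref{Rup}) the frequencies outside $[\epsilon,1/\epsilon]$ contribute only $O(\sqrt\epsilon)$ to them. Every limit thus belongs to the set $\mathcal C$ of nonnegative, nonincreasing functions on $x>0$ with
\begin{equation}\label{class}
B_s(n,n)=1\,,\qquad R(s)\le2\sqrt{s/\kappa}\qquad\text{for all }s>0\,.
\end{equation}
The set $\mathcal C$ is invariant under the rescaling, and the same argument shows that it is compact. We claim that its only element is $n^0/\sqrt\kappa$.

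Let $T(x)=R'(x)=\int_x^\infty n\,dy$, and let $\vartheta$ be the minimum of $T(1)$ over $\mathcal C$. It is positive, since $R(s)\ge\sqrt s$ is unbounded by \Eq{BR}. By scale invariance, $T(x)\ge\vartheta/\sqrt x$ for all $x$ and all elements of $\mathcal C$. For a minimizer, put
\[
\rho(x)=R(x)-2\vartheta\sqrt x\,,\qquad\psi=\rho'\,,\qquad g=n+\vartheta n^0\,.
\]
Then $\psi\ge0$, $\psi(1)=0$, and $g$ is strictly decreasing.

As a function of $z$, the kernel $\Lambda_s(y,z)$ is a triangle centered at $\max(y,s)$ with half-width $\min(y,s)$. Integrating over $z$, we therefore get
\[
1-\kappa\vartheta^2=B_s(g,\,n-\vartheta n^0)
=\int_0^\infty g(y)\big[2\rho(\max(y,s))-\rho(y+s)-\rho(|y-s|)\big]dy\,.
\]
We differentiate with respect to $s$ at $s=1$. This is permitted because $g=O(y^{-3/2})$, while $\psi$ is locally Lipschitz and $O(x^{-1/2})$. The differentiated integrand thus has only inverse-square-root singularities and decays as $y^{-2}$. Using $\psi(1)=0$, we obtain
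\begin{equation}
\int_0^\infty\psi(u)\big[g(|1-u|)-g(1+u)\big]du=0\,.
\end{equation}
The bracket is strictly positive, so $\psi\equiv0$. The minimizer is $\vartheta n^0$, and $\vartheta=\kappa^{-1/2}$. Every element of $\mathcal C$ then has $R(s)=\int_0^sT\,dx\ge2\sqrt{s/\kappa}$. Together with \Eq{class}, this proves the claim.

The frequencies $s_p$ were arbitrary, so $R(s)/\sqrt s\to2/\sqrt\kappa$ uniformly for $\ln X\le s\le X/\ln^2X$. Equation (\ref{R}) now gives a lower bound on $\Ng$ that matches the upper one in \Eq{main}. Restoring the dimensional units, we have
\begin{equation}\label{exact}
\frac{\Ng}{N_*\ln X}\to\frac1{2\sqrt{\pi-4\ln2}}\,,\qquad
k^3n_{\bm k}\to\frac{N_*}{4\pi\sqrt{\pi-4\ln2}}\quad\text{in the inertial range}\,.
\end{equation}

\section{Discussion and comparison with earlier theory}\label{s:disc}

\subsection{Parametric, bottom and top quasiparticles}

One prediction of Ref.~\cite{Lvov} survives in a more general form. If the distribution contains a sharp line of $N_{\rm par}$ quasiparticles at $x=1$, then $\Gamma(s)\ge N_{\rm par}^2$ for $s\le1$. Letting $s\to0$ in \Eq{ceil} gives $N_{\rm par}\le N_*$ in dimensional units. Up to a numerical factor, this is the level at which the parametric quasiparticles freeze in Ref.~\cite{Lvov}. Equations (\ref{ceil}) and (\ref{band}) show that a limit of this kind applies to every frequency band, whether it is pumped or not.

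For this reason, the other predictions cannot be continued to $p\gg1$. The top population near $x=2$ stays bounded instead of growing with the pump. A bottom packet of fixed shape and nonzero width also has a bounded population, by \Eq{cap}. The excess goes into the single state $k=0$.

The efficiency of the transfer changes as well. In Ref.~\cite{Lvov} the bottom and top groups dissipate quasiparticles at equal rates, so at most half of the influx reaches the bottom. With all collisions included, the condensate alone receives the fraction $1-O(\ln X/X)$. The energy is removed by the small remaining fraction, at frequencies far above the pump.

\subsection{The inverse cascade}

The KZ spectrum $n_{\bm k}\propto k^{-7/3}$ with a particle flux of order $p$ places about $(ps)^{1/3}$ quasiparticles in the band $[s,5s]$. Equations (\ref{ceil}) and (\ref{band}) allow at most $3\sqrt{5s\gamma(s)}$. For large $p$ these two statements are incompatible at every $s<1$. A stationary inverse cascade that carries such a flux therefore needs enhanced damping at small $k$, which assumption (ii) excludes. This agrees with Ref.~\cite{Costa}, where the cascade survives the addition of a condensate only if the condensate is strongly damped.

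\subsection{Limitations}

Our results are statements about Eqs.~(\ref{KE}), in which a condensate means a $\delta$-peak at $k=0$. These equations presuppose random phases and large occupation numbers. They also ignore the change of the dispersion law at $\omega_k-\omega_0\lesssim|W|\Nb$, with $\Nb$ in dimensional units. This region lies far below the pump only for $p\ll\sqrt{\Omega_{\rm f}/\gamma_0}$, so observing the logarithmic law requires very weak damping. The inequalities (\ref{noBEC}), (\ref{cap}), (\ref{thr}), (\ref{up}) and (\ref{down}) do not involve the limit $p\to\infty$. The magnetic films used in the experiments of Ref.~\cite{Lvov} are anisotropic and have quantized thickness modes, and we make no quantitative claim for them.

Two mathematical questions remain open. First, we have not proved that the stationary state is unique, or that there is a single threshold between the bounds (\ref{noBEC}) and (\ref{thr}). Second, we have not proved the monotonicity assumed in \Sec{ss:mono}. Without it, the coefficient of the logarithm is known only to lie between $1/4$ and $1/(2\sqrt\kappa)\approx0.82$.

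\section{Summary}

We have analyzed condensation in flux equilibrium with the complete isotropic four-wave collision integral, without assuming thermal equilibrium, scale invariance or a division of the quasiparticles into narrow groups. Stationary states exist for every admissible source, and at weak pumping none of them contains a condensate, \Eq{noBEC}.

In \Sec{s:strong} we showed that kinetic instability gives the excited states a finite capacity that is independent of the pump, \Eq{cap}. A sufficiently large influx must therefore create a condensate, \Eq{thr}. The same bound holds for long-time averages of solutions that start from a thermal state.

In \Sec{s:ultra} we proved that the three-wave KZ spectrum is an upper barrier for the gas. At ultra-strong pumping the condensate grows linearly with the influx and the gas only logarithmically, \Eq{main}. For monotonic spectra the coefficient of the logarithm and the limiting spectrum are given by \Eq{exact}.

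\begin{thebibliography}{99}
\bibitem{Demokritov} S. O. Demokritov \textit{et al.}, Nature \textbf{443}, 430 (2006).
\bibitem{Kasprzak} J. Kasprzak \textit{et al.}, Nature \textbf{443}, 409 (2006).
\bibitem{Klaers} J. Klaers, J. Schmitt, F. Vewinger, and M. Weitz, Nature \textbf{468}, 545 (2010).
\bibitem{Lvov} V. S. L'vov, A. Pomyalov, S. V. Nazarenko, D. A. Bozhko, A. J. E. Kreil, B. Hillebrands, and A. A. Serga, Bose-Einstein condensation in systems with flux equilibrium, Phys. Rev. B \textbf{109}, 014301 (2024).
\bibitem{Lavrinenko} A. V. Lavrinenko, V. S. L'vov, G. A. Melkov, and V. B. Cherepanov, Sov. Phys. JETP \textbf{54}, 542 (1981).
\bibitem{Kreil} A. J. E. Kreil \textit{et al.}, Phys. Rev. Lett. \textbf{121}, 077203 (2018).
\bibitem{Enh} Enhancement of magnon flux toward a Bose-Einstein condensate, arXiv:2511.04387.
\bibitem{Semikoz} D. V. Semikoz and I. I. Tkachev, Phys. Rev. Lett. \textbf{74}, 3093 (1995).
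\bibitem{Lu} X. Lu, The Boltzmann equation for Bose-Einstein particles: Condensation in finite time, J. Stat. Phys. \textbf{150}, 1138 (2013).
\bibitem{EV} M. Escobedo and J. J. L. Vel\'azquez, On the theory of weak turbulence for the nonlinear Schr\"odinger equation, Mem. Amer. Math. Soc. \textbf{238}, No. 1124 (2015).
\bibitem{ST} G. Staffilani and M.-B. Tran, Condensation and non-condensation times for 4-wave kinetic equations, arXiv:2407.18533.
\bibitem{CaiLu} S. Cai and X. Lu, Convergence and non-convergence to Bose-Einstein condensation, arXiv:2501.10073.
\bibitem{LuoLiu} S. Luo and J.-G. Liu, Bose-Einstein condensation without an initial low-energy concentration assumption, arXiv:2609.01436.
\bibitem{LuoLiu2} S. Luo and J.-G. Liu, Condensation and non-condensation in the quasilinear 4-wave kinetic equation, arXiv:2610.25207.
\bibitem{Zhu23} Y. Zhu, B. Semisalov, G. Krstulovic, and S. Nazarenko, Phys. Rev. Lett. \textbf{130}, 133001 (2023).
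\bibitem{CDG} C. Collot, H. Dietert, and P. Germain, Arch. Ration. Mech. Anal. \textbf{248}, 7 (2024).
\bibitem{Wang} J. Wang, Global stability of the Kolmogorov-Zakharov spectrum for the wave kinetic equation, arXiv:2610.34359.
\bibitem{Costa} G. Costa, G. Krstulovic, and S. Nazarenko, Stability of inverse cascade in NLS wave turbulence, arXiv:2610.19935.
\bibitem{Ikeda} T. N. Ikeda and M. Ueda, Genuinely out-of-equilibrium Bose-Einstein condensation, arXiv:2611.26123.
\bibitem{ZLF} V. E. Zakharov, V. S. L'vov, and G. Falkovich, \textit{Kolmogorov Spectra of Turbulence I: Wave Turbulence} (Springer, Berlin, 1992).
\bibitem{Dyachenko} S. Dyachenko, A. C. Newell, A. Pushkarev, and V. E. Zakharov, Physica D \textbf{57}, 96 (1992).
\bibitem{KV} A. H. M. Kierkels and J. J. L. Vel\'azquez, On the transfer of energy towards infinity in the theory of weak turbulence for the nonlinear Schr\"odinger equation, J. Stat. Phys. \textbf{159}, 668 (2015).
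\bibitem{ZKN} Y. Zhu, G. Krstulovic, and S. Nazarenko, Turbulence and far-from-equilibrium equation of state of Bogoliubov waves in Bose-Einstein condensates, Commun. Phys. (2026), arXiv:2408.15163.
\end{thebibliography}

\end{document}
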